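\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}{Problem}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\ee{\varepsilon}
\def\Cox{\hfill\Box}
\def\xx{{\bf x}}\def\yy{{\bf y}}\def\zz{{\bf z}}\def\rr{{\bf r}}
\def\ww{{\bf w}}\def\vv{{\bf v}}\def\uu{{\bf u}}\def\nn{{\bf n}}
\def\one{{\bf 1}}\def\zero{{\bf 0}}
\def\ze{{\boldsymbol\zeta}}\def\vt{{\boldsymbol\vartheta}}
\def\rhat{{\hat{\rr}}}
\def\sing{{\mathcal V}}\def\M{{\mathcal M}}\def\I{{\mathcal I}}
\def\D{{\mathcal D}}\def\LL{{\mathcal L}}\def\OO{{\mathcal O}}\def\nbd{{\mathcal N}}
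\def\TT{{\bf T}}\def\Ll{{\bf L}}\def\bH{{\bf H}}
\def\leray{\mathtt{o}}
\def\re{\operatorname{Re}}
\def\pf{\noindent{\sc Proof:} }

\begin{document}

\begin{center}
{\LARGE\bf Lacunas of multivariate sequences\\[1ex] at arbitrary singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Baryshnikov, Melczer and Pemantle showed that the coefficients of $P/Q^k$ are exponentially smaller than the domain of convergence suggests when the minimal singularity is a quadratic cone point, the dimension $d$ is even and $2k<d$. We determine when such a drop is possible, and how deep it can be, for every Laurent polynomial $Q$ and every direction. The least exponential growth rate among functions with pole variety $\sing$ equals the least height to which the intersection cycle can be pushed in the ordinary homology of $\sing$, singular points included. Every numerator prime to $Q$ gives this rate if none of $-1,\ldots,-k$ is a root of the reduced Bernstein--Sato polynomial. At a cone point in even dimension this condition reads $2k<d$. At isolated singularities of any multiplicity, a drop is possible if and only if the tangent cone satisfies Petrovsky's condition. We also classify the double points, isolated or not, that produce a drop. As an application, isolated singularities give lacunas in every dimension $d\ge4$, odd dimensions included.

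\section{Introduction}

Let $d\ge2$ and $X:=(\C\setminus\{0\})^d$. Let $Q$ be a square-free Laurent polynomial with nonempty zero set $\sing\subset X$, let $P$ be holomorphic on $X$, and let $k\ge1$ be an integer. Consider one of the Laurent expansions
\begin{equation}\label{eq:F}
F(\zz)=\frac{P(\zz)}{Q(\zz)^k}=\sum_{\rr\in\Z^d}a_\rr\zz^\rr .
\end{equation}
Analytic combinatorics in several variables studies the coefficients through the formula
\begin{equation}\label{eq:cauchy}
a_\rr=\frac1{(2\pi i)^d}\int_\TT\zz^{-\rr}F(\zz)\,\frac{d\zz}{\zz},
\end{equation}
where $\TT$ is a torus on which the series converges. Enlarging $\TT$ until it meets $\sing$, at $\zz_*$ say, bounds the exponential order of $a_\rr$ by that of $\zz_*^{-\rr}$. For the best choice of $\zz_*$ this order is usually correct. Asymptotic formulae are known at smooth points~\cite{PW1}, at multiple points~\cite{PW2,BMP-hyp}, and at quadratic cone points~\cite{BP}.

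An exception occurs at a cone point when $d$ is even and $2k<d$. There the expansion of~\cite{BP} vanishes to all orders, reflecting Huygens' principle for the wave equation. An exponential drop was found on the diagonal for a family of examples in~\cite{BMPS}. Baryshnikov, Melczer and Pemantle~\cite[Theorem~2.3]{BMP} then proved it in all supporting directions, for every real hyperbolic cone point that is the only point of $\sing$ on its torus. They showed that $\TT$ may be replaced in~\eqref{eq:cauchy} by a cycle lying strictly below the cone point. Their proof smooths $\sing$ and computes in the homology of a quadric, so it is tied to this one singularity. It gives a sufficient condition only. Their bound on the size of the drop uses the Morse theory of~\cite{BMP-morse} and so excludes critical points at infinity. To our knowledge, theirs is the most general lacuna theorem for coefficients in the literature.

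In this paper we give a necessary and sufficient condition for a drop to be possible, and identify the lowest rate that occurs. Nothing is assumed about the singularities of $\sing$, its intersection with the torus, its behavior at infinity, or the direction. We then make the condition explicit for isolated singularities and for double points.

\section{Main results and outline}\label{sec:results}

\subsection*{Main result}

Write $\Ll(\zz):=(\log|z_1|,\ldots,\log|z_d|)$, $\TT(\xx):=\Ll^{-1}(\xx)$ and $\M:=X\setminus\sing$. Let $\Sigma$ be the singular locus of $\sing$. The expansion~\eqref{eq:F} corresponds to a component $B$ of $\R^d\setminus\Ll(\sing)$, and all such components are convex. Fix a Euclidean unit vector $\rhat\in\R^d$, rational or not. The {\bf height} is $h(\zz):=-\rhat\cdot\Ll(\zz)$, and for $A\subseteq X$ we put $A_{<c}:=A\cap\{h<c\}$. Chains are compact and have rational coefficients, as does homology.

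Throughout, $\xx_*$ denotes a point of $\partial B$, with $\TT_*:=\TT(\xx_*)$ and $h_*:=-\rhat\cdot\xx_*$.

\begin{defn}[rate; drop]
The {\bf rate} of an array $(a_\rr)$ in direction $\rhat$ is
$$\limsup_{|\rr|\to\infty,\ \rr/|\rr|\to\rhat}\ \frac{\log|a_\rr|}{|\rr|}\,.$$
For the coefficients of $F$ it is denoted $\beta_F(\rhat)$. Cauchy's estimate gives $\beta_F(\rhat)\le h_*$, and we say that $F$ {\bf drops} if $\beta_F(\rhat)<h_*$. We call $F$ {\bf full} if it has a pole along every irreducible component of $\sing$.
\end{defn}

For polynomial $P$, fullness holds whenever $P$ is prime to $Q$.

Choose a component $B'$ of $\R^d\setminus\Ll(\sing)$ on which $-\rhat\cdot\xx$ is unbounded below. One exists because a single monomial of $Q$ dominates far out along a generic ray. Take generic $\xx\in B$ and $\xx'\in B'$, and set $\TT:=\TT(\xx)$, $\TT':=\TT(\xx')$ and $\bH:=\Ll^{-1}([\xx,\xx'])$. Then $\I:=\bH\cap\sing$ is a $(d-1)$-cycle in $\sing$, the {\bf intersection cycle}; see Proposition~\ref{pr:I}.

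\begin{defn}[folding height]
The {\bf folding height} is
$$\mu(\rhat):=\inf\{c:\ \I\text{ is homologous in $\sing$ to a cycle in }\sing_{<c}\}\in[-\infty,\infty).$$
Both the cycle and the homology may pass through $\Sigma$.
\end{defn}

The Bernstein--Sato polynomial $b_\ze(s)$ of $Q$ at $\ze\in\sing$ is the monic polynomial of least degree for which there is an identity
\begin{equation}\label{eq:bernstein}
D(s)\,Q^{s+1}=b_\ze(s)\,Q^s .
\end{equation}
Here $D(s)$ is a differential operator, polynomial in $s$, whose coefficients are rational functions regular at $\ze$. It is classical that $b_\ze$ exists, is divisible by $s+1$, and depends only on the analytic germ of $\sing$ at $\ze$.

\begin{defn}[admissible exponent]
The exponent $k$ is {\bf admissible} at $\ze$ if none of $-1,\ldots,-k$ is a root of $\tilde b_\ze(s):=b_\ze(s)/(s+1)$.
\end{defn}

At a smooth point every $k$ is admissible. At a nondegenerate quadratic point $\tilde b_\ze(s)=s+d/2$, so for even $d$ admissibility means exactly that $2k<d$. At any rational singularity $k=1$ is admissible~\cite{Saito}.

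\begin{thm}[main theorem]\label{th:main}
Let $Q$, $B$ and $\rhat$ be arbitrary.
\begin{enumerate}[(i)]
\item Every full $F$ satisfies $\beta_F(\rhat)\ge\mu(\rhat)$, and equality holds for some full rational $F$ with $k=1$. In particular, some full $F$ drops if and only if $\mu(\rhat)<h_*$.
\item If $k$ is admissible at every point of $\sing$, then $\beta_F(\rhat)=\mu(\rhat)$ for every full $F=P/Q^k$.
\item If $k$ is admissible at every point of $\sing\cap\TT_*$, then a full $F=P/Q^k$ drops if and only if $\mu(\rhat)<h_*$.
\item Suppose that $\Sigma$ is finite and let $c>\mu(\rhat)$. There is a cycle $\Gamma$ in $\M_{<c}$ such that, for all $P$ and $k$,
\begin{equation}\label{eq:split}
a_\rr=\sum_{\ze}p_\ze(\rr)\,\ze^{-\rr}+\frac1{(2\pi i)^d}\int_\Gamma\zz^{-\rr}F(\zz)\,\frac{d\zz}{\zz}\qquad(\rr\in\Z^d),
\end{equation}
where $\ze$ runs over $\Sigma$ and the $p_\ze$ are polynomials. If $F$ is full and no point of $\Sigma$ has height in $(\mu(\rhat),c)$, then $\beta_F(\rhat)$ is the largest of $\mu(\rhat)$ and the heights $h(\ze)$ with $p_\ze\not\equiv0$.
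\end{enumerate}
\end{thm}

Part~$(i)$ shows that $\mu(\rhat)$ does not depend on the choices of $B'$, $\xx$ and $\xx'$. Admissibility cannot be omitted from~$(ii)$ or~$(iii)$; see Example~\ref{eg:GRZ}.

\subsection*{Local criteria}

The next two theorems decide the inequality $\mu(\rhat)<h_*$ from local data. Fix $\vt$ with $\xx_*+\vt\in B$. The {\bf leading form} of a holomorphic germ is its nonzero homogeneous term of lowest degree. For $\ze\in\TT_*$ let $q_\ze$ be the leading form of $\ww\mapsto Q(\ze e^\ww)$ at the origin, and let $m_\ze$ be its degree. The form $q_\ze$ is hyperbolic with respect to $\vt$; see Lemma~\ref{lem:micro}. Let $K_\ze$ be the component of $\vt$ in $\{\vv\in\R^d:q_\ze(\vv)\ne0\}$, and put
$$N_\ze:=\{\rr:\rr\cdot\vv\le0\text{ for all }\vv\in K_\ze\},\qquad
E_{\ze,k}(\rr):=\frac1{(2\pi i)^d}\int_{\vt+i\R^d}\frac{e^{-\rr\cdot\ww}}{q_\ze(\ww)^k}\,d\ww .$$
The distribution $E_{\ze,k}$ is the fundamental solution of $q_\ze(-\partial)^k$ supported in $N_\ze$.

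\begin{defn}[critical point; Petrovsky direction]
A point $\ze\in\sing\cap\TT_*$ is {\bf critical} if $\rhat\in N_\ze$. We call $\rhat$ a {\bf Petrovsky direction} at $\ze$ if it has a neighborhood on which each of $E_{\ze,1},E_{\ze,2},\ldots$ is a polynomial.
\end{defn}

By the work of Atiyah, Bott and G{\aa}rding~\cite{ABG1,ABG2}, these are the directions that satisfy Petrovsky's homological condition for $q_\ze$.

\begin{thm}\label{th:petrovsky}
\begin{enumerate}[(i)]
\item Suppose that $\rhat$ is a Petrovsky direction at every critical point. Then $\mu(\rhat)<h_*$ and there are finitely many critical points. There is a cycle $\Gamma$ in $\M_{<h_*}$ such that~\eqref{eq:split} holds for all $P$ and $k$, with $\ze$ running over the critical points and
$$\deg p_\ze\le km_\ze-d-\operatorname{ord}_\ze P .$$
In particular, the sum in~\eqref{eq:split} vanishes if $km_\ze<d$ at each critical point.
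\item Conversely, if $\mu(\rhat)<h_*$, then $\rhat$ is a Petrovsky direction at every point of $\sing\cap\TT_*$ that is a smooth point or an isolated singularity of $\sing$.
\end{enumerate}
\end{thm}

Thus, when the singularities on $\TT_*$ are isolated, Petrovsky's condition is necessary and sufficient for some full $F$ to drop. The theorem of~\cite{BMP} is the case of~$(i)$ with one point and a nondegenerate quadratic $q_\ze$; see Section~\ref{sec:app}. Formulae like~\eqref{eq:split} at multiple points go back to Pemantle~\cite{Pem}.

\begin{thm}\label{th:double}
Suppose that $m_\ze\le2$ at every critical point. Then $1/Q^k$ drops if and only if the following hold at every critical point $\ze$:
\begin{enumerate}[(a)]
\item $q_\ze$ is a quadratic form whose rank $n$ is even and greater than $2k$;
\item $\rhat$ lies in the relative interior of $N_\ze$;
\item $\Sigma$ has complex dimension $d-n$ at $\ze$.
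\end{enumerate}
In that case $P/Q^k$ drops for every $P$.
\end{thm}

This is a counterpart for coefficients of H\"ormander's analysis of hyperbolic operators with double characteristics~\cite{Hor2}.

\subsection*{Heuristic argument}

The drop is explained informally in~\cite{BMP} by folding the intersection cycle downward inside the singular variety. Their proof takes another route, because the residue form is singular at the cone point.

For the logarithmic derivatives of $Q$ this difficulty does not arise. Their residues are restrictions of forms holomorphic on all of $X$, so a homology in $\sing$ may pass through singular points without changing the integrals. Bernstein's equation~\eqref{eq:bernstein} carries the conclusion from $\log Q$ to $Q^{-k}$. Conversely, if these integrals are small, then integration over $\I$ makes sense for forms defined only at low heights. Duality should then place the class of $\I$ there as well.

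\subsection*{Outline of actual proof}

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:moments} proves the duality statement, which is the main step, and Section~\ref{sec:log} relates $Q^{-k}$ to $\log Q$. Theorem~\ref{th:main} follows in Section~\ref{sec:proof}. Sections~\ref{sec:local} and~\ref{sec:criteria} treat the local criteria, and Section~\ref{sec:app} gives examples.

\section{Preliminaries: rates, forms, intersection cycle}\label{sec:prelim}

Let $R$ be the ring of Laurent polynomials and $\D$ the ring of differential operators with coefficients in $R$. The rate of an array is upper semicontinuous in $\rhat$. The rate of a sum is at most the larger of the two rates.

\begin{lem}\label{lem:rates}
Let $G$ be holomorphic on $\Ll^{-1}(B)$.
\begin{enumerate}[(i)]
\item For $D\in\D$ we have $\beta_{DG}\le\beta_G$.
\item If $G$ drops and $g$ is holomorphic near $\TT_*$, then $gG$ drops.
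\end{enumerate}
\end{lem}

\pf The operator $D$ acts on coefficients by finitely many shifts and multiplications by polynomials in $\rr$. This gives~$(i)$.

For~$(ii)$, rescale so that $\xx_*=\zero$. The coefficients $a_\rr$ of $G$ are $O(e^{\delta|\rr|})$ for every $\delta>0$, and are $O(e^{-\ee|\rr|})$ in a cone about $\rhat$. Those of $g$ satisfy $g_\nn=O(e^{-\kappa|\nn|})$ with $\kappa>0$. Split $\sum_\nn g_\nn a_{\rr-\nn}$ at $|\nn|=\tau|\rr|$. For small $\tau$ and $\rr$ in a smaller cone, the part with $|\nn|\le\tau|\rr|$ is exponentially small. So is the rest, once $\delta$ is small compared with $\kappa\tau$. $\Cox$

\medskip
Chains in analytic sets may be taken subanalytic. A holomorphic $d$-form integrates to zero over any $d$-chain in $\sing$, because $\sing$ is stratified by complex manifolds of dimension less than $d$. Hence the integral of a holomorphic $(d-1)$-form over a cycle in $\sing$ depends only on its class in $H_{d-1}(\sing)$, whether or not the form is closed.

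Let $U$ be $X$ or $X_{<c}$. It is a logarithmically convex Reinhardt domain, so it is Stein and $R$ is dense in $\OO(U)$. We use Cartan's Theorem~B and the following two facts.

\begin{pr}\label{pr:derham}
If $Y$ is a closed analytic subset of $U$, then $H^*(Y;\C)$ is the cohomology of the complex of holomorphic forms defined on neighborhoods of $Y$ in $U$, taken as germs along $Y$. The pairing with homology is integration.
\end{pr}

Indeed, $Y$ has a basis of Stein neighborhoods by Siu's theorem~\cite{Siu}. The holomorphic de Rham theorem holds on each of them, and $H^*(Y;\C)$ is the direct limit of their cohomology groups.

\begin{pr}[\cite{AN,Nar,CM}]\label{pr:runge}
If $Z$ is a Stein space of dimension at most $n$ and $Z'\subseteq Z$ is a Runge open subset, then $H_j(Z)=0$ and $H_j(Z,Z')=0$ for $j>n$.
\end{pr}

Define $G_j:=z_j(\partial Q/\partial z_j)/Q$, and let $\omega_j:=(-1)^{j-1}\bigwedge_{l\ne j}dz_l/z_l$. Then $(dQ/Q)\wedge\omega_j=G_j\,d\zz/\zz$.

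\begin{pr}\label{pr:I}
For generic $\xx$ and $\xx'$, the set $\I=\bH\cap\sing$, suitably oriented, is a $(d-1)$-cycle. For every holomorphic $(d-1)$-form $\eta$ on $X$,
\begin{equation}\label{eq:PL}
\int_{\TT-\TT'}\frac{dQ}Q\wedge\eta=2\pi i\int_\I\eta .
\end{equation}
\end{pr}

\pf The map $(\zz,\uu)\mapsto e^\uu\zz$ from $\bH\times\R^d$ to $X$ is a submersion. After a generic translation of the segment, $\bH$ is therefore transverse to all strata of $\sing$. Then $\bH\cap\sing$ has dimension at most $d-1$, and $\bH\cap\Sigma$ has dimension at most $d-3$.

Apply Hardt's slicing theorem~\cite{Hardt} to the real analytic chain $\bH$ and the map $Q$. It says that the slices $\I_t$ by $\{Q=t\}$ are semianalytic cycles which vary continuously as currents, as $t$ ranges over the values whose fiber has dimension at most $d-1$ and misses $\partial\bH$. These values include $0$ and almost all small $t$, and $\I_0=\I$.

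The integrand on the left of~\eqref{eq:PL} is closed on $\M$. Stokes' theorem on $\bH\cap\{|Q|\ge\delta\}$ and Fubini's theorem turn the left side into $\oint_{|t|=\delta}\big(\int_{\I_t}\eta\big)\,dt/t$ for almost every small $\delta$. Let $\delta\to0$. $\Cox$

\medskip
Write $a_\rr[G]$ and $a'_\rr[G]$ for the Laurent coefficients of $G\in\OO(\M)$ over $B$ and $B'$. By the choice of $B'$, the array $a'_\rr[G]$ has rate $-\infty$ in direction $\rhat$. For $g\in\OO(X)$, equation~\eqref{eq:PL} gives
\begin{equation}\label{eq:moments}
a_\rr[gG_j]-a'_\rr[gG_j]=(2\pi i)^{1-d}\int_\I g\,\zz^{-\rr}\omega_j .
\end{equation}

\section{Moments and heights}\label{sec:moments}

A low cycle has small moments, and we now prove the converse. The first step is the classical passage from growth estimates to carriers of analytic functionals, as in~\cite{Mar}. That ambient holomorphic forms detect the homology of a singular Stein space goes back to Bloom and Herrera~\cite{BH}. We need to allow a weight $g$, which will absorb the numerator.

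\begin{thm}\label{th:dual}
Let $\gamma$ be a $(d-1)$-cycle in $\sing$, and let $g\in\OO(X)$ vanish identically on no component of $\sing$. Suppose that the arrays
$$b_{j,\rr}:=\int_\gamma g\,\zz^{-\rr}\omega_j\qquad(1\le j\le d)$$
have rate less than $c$ in direction $\rhat$. Then $\gamma$ is homologous in $\sing$ to a cycle in $\sing_{<c}$.
\end{thm}

\pf Put $U:=X_{<c}$, and write $\Omega^p$ for holomorphic $p$-forms.

\smallskip\noindent{\em Step 1: the moments define a functional on $U$.}
Since $\gamma$ is compact, $b_{j,\rr}=O(e^{A|\rr|})$ for some $A$. On the half-space $\Ll(U)$, the supremum of $-\uu\cdot\xx$ is $c$ if $\uu=\rhat$, and is infinite for every other unit vector $\uu$. So for each $\uu$ there is a point $\xx$ of the half-space at which $-\uu\cdot\xx$ exceeds the rates of the arrays in direction $\uu$. By compactness of the unit sphere there are $\xx_1,\ldots,\xx_n\in\Ll(U)$ and $\delta>0$ with
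$$|b_{j,\rr}|\le A'e^{-\delta|\rr|}\max_l e^{-\rr\cdot\xx_l}\qquad(\rr\in\Z^d).$$
For $\xi=\sum\xi_{j,\rr}\zz^{-\rr}\omega_j\in\Omega^{d-1}(U)$, put $\Lambda(\xi):=\sum\xi_{j,\rr}b_{j,\rr}$. Cauchy's estimates on the tori $\TT(\xx_l)$ show that the sum converges and that $\Lambda$ is continuous. If $\xi\in\Omega^{d-1}(X)$ then $\Lambda(\xi)=\int_\gamma g\xi$. Moreover,
\begin{equation}\label{eq:kills}
\Lambda(Q\xi)=0\qquad\text{and}\qquad\Lambda(2\,dg\wedge\theta+g\,d\theta)=0
\end{equation}
for all $\xi\in\Omega^{d-1}(U)$ and $\theta\in\Omega^{d-2}(U)$. For forms with Laurent polynomial coefficients, this holds because $Q=0$ on $\gamma$ and $\int_\gamma d(g^2\theta)=0$. The general case follows by density.

\smallskip\noindent{\em Step 2: reduction to a period.}
By linear algebra it suffices to show that every class in $H^{d-1}(\sing;\C)$ that restricts to zero on $\sing_{<c}$ vanishes on $\gamma$. By Proposition~\ref{pr:derham}, such a class is represented by a closed holomorphic form $\eta$ near $\sing$, with $\eta=d\theta$ near $\sing_{<c}$ for a holomorphic form $\theta$. We must show that $\int_\gamma\eta=0$.

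\smallskip\noindent{\em Step 3: making $\eta$ and $\theta$ divisible by $g^2$.}
The set $Z:=\sing\cap\{g=0\}$ is Stein of dimension at most $d-2$. Its open subset $Z_{<c}$ is Runge, because holomorphic functions on it extend to $U$. By Proposition~\ref{pr:runge}, $H^{d-1}(Z;\C)=0$ and the restriction $H^{d-2}(Z;\C)\to H^{d-2}(Z_{<c};\C)$ is onto.

The first fact gives $\eta=d\psi$ near $Z$. The form $\theta-\psi$ is then closed near $Z_{<c}$. By the second fact we may add a closed form to $\psi$ so that $\theta-\psi=d\chi$ near $Z_{<c}$. If $d=2$, read $\chi=0$.

Let $J$ be the ideal sheaf $(Q,g)$. By Theorem~B there are $\tilde\psi\in\Omega^{d-2}(X)$ and $\tilde\chi\in\Omega^{d-3}(U)$ congruent to $\psi$ and $\chi$ modulo $J^4$. Set
$$\eta_0:=\eta-d\tilde\psi,\qquad\theta_0:=\theta-\tilde\psi-d\tilde\chi .$$
Then $d\theta_0=\eta_0$ near $\sing_{<c}$, and $\int_\gamma\eta_0=\int_\gamma\eta$. Near $Z$ we have $\eta_0=d(\psi-\tilde\psi)$, and near $Z_{<c}$ we have $\theta_0=(\psi-\tilde\psi)+d(\chi-\tilde\chi)$. There the coefficients of these forms lie in $J^3\subseteq(Q^2,g^2)$. At the other points of $\sing$ they lie in $(Q^2,g^2)$ because $g$ is a unit.

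Multiplication by $g^2$ is a surjection of coherent sheaves $\OO\to(Q^2,g^2)/(Q^2)$. By Theorem~B again, there are $\eta_1\in\Omega^{d-1}(X)$ and $\theta_1\in\Omega^{d-2}(U)$ with
$$\eta_0\equiv g^2\eta_1,\qquad\theta_0\equiv g^2\theta_1\pmod{Q^2}.$$

\smallskip\noindent{\em Step 4: conclusion.}
Differentiating the second congruence gives
$$g\,\big(g\eta_1-2\,dg\wedge\theta_1-g\,d\theta_1\big)\equiv0\pmod Q\qquad\text{on }U.$$
Since $g\ne0$ on a dense subset of $\sing$, the coefficients of the form in parentheses vanish on $\sing_{<c}$. Since $Q$ is square-free, that form is divisible by $Q$. Now~\eqref{eq:kills} gives $\Lambda(g\eta_1)=0$. Hence $\int_\gamma\eta=\int_\gamma g^2\eta_1=\Lambda(g\eta_1)=0$. $\Cox$

\section{The logarithmic derivatives}\label{sec:log}

Define
$$\LL:=R+\sum_{j=1}^d\D\,G_j,\qquad I_k:=\{g\in R:\ g\,Q^{-k}\in\LL\}.$$
The set $I_k$ is an ideal of $R$. By a theorem of Barlet and Kashiwara~\cite{BK}, $\LL/R$ is the intersection homology $\D$-module of $\sing$. We do not use that theorem, but it explains why $\log Q$ has the least rate. The following computation is standard; compare Torrelli~\cite{Tor}.

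\begin{lem}\label{lem:ideal}
Every common zero of $I_k$ in $X$ is a point of $\Sigma$ at which $k$ is not admissible.
\end{lem}

\pf Since $Q^k\in I_k$, there are no common zeros outside $\sing$. Let $k$ be admissible at $\ze\in\sing$, and let $\LL_\ze$ consist of the quotients $G/g$ with $G\in\LL$, $g\in R$ and $g(\ze)\ne0$. It is stable under differential operators regular at $\ze$. We must show that $Q^{-k}\in\LL_\ze$.

In~\eqref{eq:bernstein} write $D(s)=A(s)+\sum_jD_j(s)\,z_j\partial/\partial z_j$, with $A(s)$ of order zero. Setting $s=-1$ shows that $A(-1)=0$. Dividing by $s+1$ gives
$$\tilde b_\ze(s)\,Q^s=\frac{A(s)}{s+1}\,Q^{s+1}+\sum_jD_j(s)\big[G_jQ^{s+1}\big].$$
At $s=-1$ this yields $Q^{-1}\in\LL_\ze$. Equation~\eqref{eq:bernstein} at $s=-2,\ldots,-k$ then yields $Q^{-2},\ldots,Q^{-k}\in\LL_\ze$ in turn. $\Cox$

\begin{lem}\label{lem:upper}
Every $G\in\LL$ satisfies $\beta_G(\rhat)\le\mu(\rhat)$.
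\end{lem}

\pf For $c>\mu(\rhat)$, replace $\I$ in~\eqref{eq:moments} by a homologous cycle in $\sing_{<c}$. This gives $\beta_{G_j}(\rhat)<c$. Now apply Lemma~\ref{lem:rates}$(i)$. $\Cox$

\section{Proof of the main theorem}\label{sec:proof}

\noindent{\sc Proof of $(i)$:}
Let $Q=\prod Q_l$ be the factorization into irreducibles, and let $k_l\ge1$ be the order of the pole of $F$ along $\{Q_l=0\}$. Then $g:=F\prod Q_l^{k_l}$ is holomorphic on $X$ and vanishes identically on no component of $\sing$. Each $gG_j$ is a Laurent polynomial times $F$, so its rate is at most $\beta_F(\rhat)$. By~\eqref{eq:moments} and Theorem~\ref{th:dual}, $\mu(\rhat)\le c$ for every $c>\beta_F(\rhat)$. This proves the inequality. A generic linear combination of the $G_j$ is full, and it gives equality by Lemma~\ref{lem:upper}. $\Cox$

\medskip\noindent{\sc Proof of $(ii)$:}
By Lemma~\ref{lem:ideal} and the Nullstellensatz, $Q^{-k}=g_0+\sum_jD_jG_j$ with $g_0\in R$ and $D_j\in\D$. Let $D_j^t$ be the transpose of $D_j$ with respect to $d\zz/\zz$. Integrate by parts on $\TT$ and $\TT'$, and apply~\eqref{eq:PL}. For any cycle $\gamma$ homologous to $\I$ in $\sing$, this gives
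$$a_\rr[F]=a'_\rr[F]+(2\pi i)^{1-d}\int_\gamma\sum_jD_j^t\big(P\zz^{-\rr}\big)\,\omega_j .$$
The integrand is $\zz^{-\rr}$ times a holomorphic form that depends polynomially on $\rr$. Hence $\beta_F(\rhat)\le\mu(\rhat)$, and~$(i)$ gives equality. $\Cox$

\medskip\noindent{\sc Proof of $(iii)$:}
Necessity is contained in~$(i)$. Suppose $\mu(\rhat)<h_*$. Let $g_1,\ldots,g_n$ generate $I_k$, and let $g_l^*\in R$ agree with $\overline{g_l}$ on $\TT_*$. By Lemma~\ref{lem:ideal}, the element $g:=\sum g_lg_l^*$ of $I_k$ is positive on $\TT_*$. The function $gQ^{-k}$ drops by Lemma~\ref{lem:upper}. So does $F=(P/g)\cdot gQ^{-k}$, by Lemma~\ref{lem:rates}$(ii)$. $\Cox$

\medskip\noindent{\sc Proof of $(iv)$:}
Put $\sing^\circ:=\sing\setminus\Sigma$, and let $\leray:H_{d-1}(\sing^\circ)\to H_d(\M)$ be Leray's tube map. As $d+1<2d$, the generic cobordism $\bH$ misses $\Sigma$. Hence $\I$ lies in $\sing^\circ$ and $[\TT]=[\TT']+\leray[\I]$. We may slide $\TT'$ within $\M$ to height less than $c$.

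Let $\gamma\subset\sing_{<c}$ be homologous to $\I$ in $\sing$. For $\ze\in\Sigma$, the image of $\gamma$ in $H_{d-1}(\sing,\sing\setminus\ze)$ equals that of $\I$, which is zero. By excision and the exact sequence of $(\sing_{<c},\sing^\circ_{<c})$, we may therefore take $\gamma$ in $\sing^\circ_{<c}$. The exact sequence of $(\sing,\sing^\circ)$ now gives
$$[\I]=[\gamma]+\sum_{\ze\in\Sigma}\partial\tau_\ze\quad\text{in }H_{d-1}(\sing^\circ),\qquad\tau_\ze\in H_d(\sing,\sing\setminus\ze).$$
By excision, $\tau_\ze$ is represented in an arbitrarily small ball about $\ze$. So~\eqref{eq:split} holds with $\Gamma:=\TT'+\leray\gamma$ and the entire functions
$$p_\ze(\rr):=\frac1{(2\pi i)^d}\int_{\leray\partial\tau_\ze}e^{-\rr\cdot\ww}F(\ze e^\ww)\,d\ww .$$

We claim that $\int_{\leray\partial\tau_\ze}\phi\,G\,d\ww=0$ for every $G\in\LL$ and every holomorphic germ $\phi$ at $\ze$. Integration by parts reduces this to $G=1$, where it is clear, and to $G=G_j$. In that case the residue formula and Stokes' theorem give $2\pi i\int_{\tau_\ze}d(\phi\,\omega_j)$, which is zero because $\tau_\ze$ lies in $\sing$.

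By Lemma~\ref{lem:ideal}, every monomial $\ww^\alpha$ of high degree belongs to the ideal of germs generated by $I_k$. The claim then shows that $\partial^\alpha p_\ze=0$, so $p_\ze$ is a polynomial.

The sum in~\eqref{eq:split} has rate $\max\{h(\ze):p_\ze\not\equiv0\}$. Indeed, for any $\ze$ with $p_\ze\not\equiv0$, some difference operator with constant coefficients turns the sum into $\ze^{-\rr}$, and such operators do not raise the rate. The integral in~\eqref{eq:split} has rate less than $c$. This proves the last assertion when $p_\ze\not\equiv0$ for some $\ze$ of height at least $c$.

Otherwise $\beta_F(\rhat)<c$. Apply~\eqref{eq:split} with any $c'\in(\mu(\rhat),c)$. The new polynomials at points of height at least $c$ must also vanish, so $\beta_F(\rhat)<c'$. Together with~$(i)$ this gives $\beta_F(\rhat)=\mu(\rhat)$. $\Cox$

\section{Local geometry near the boundary torus}\label{sec:local}

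A homogeneous polynomial $q$ is {\bf hyperbolic} with respect to $\vt$ if $q(i\yy+s\vt)\ne0$ for all real $\yy$ and real $s\ne0$. Its {\bf cone} $K$ is the component of $\vt$ in $\{\vv\text{ real}:q(\vv)\ne0\}$. This cone is convex, and $q$ is hyperbolic with respect to each of its vectors~\cite{ABG1}. We need the following form of the semicontinuity of these cones, which also underlies~\cite{BP}.

\begin{lem}[{\cite[Section~8.7]{Hor1}}]\label{lem:micro}
Let $f$ be holomorphic near $i\yy_0$, with $\yy_0$ real. Suppose that $f(i\yy+s\vt)\ne0$ for real $\yy$ near $\yy_0$ and small $s>0$. Then the leading form of $f$ at $i\yy_0$ is hyperbolic with respect to $\vt$. Denote its degree by $m$ and its cone by $K_{\yy_0}(f)$. For each compact $C\subset K_{\yy_0}(f)$ there is $\delta>0$ such that, whenever $|\yy-\yy_0|<\delta$,
$$C\subset K_\yy(f)\qquad\text{and}\qquad|f(i\yy+s\vv)|\ge\delta s^m\quad(\vv\in C,\ 0<s<\delta).$$
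\end{lem}

The lemma applies at every $i\yy_0$ to $f(\ww)=Q(\ze e^\ww)$ for $\ze\in\TT_*$, because $\xx_*+s\vt\in B$ for $0<s\le1$. It also applies to $q_\ze$. By convexity and compactness it has the following consequence. If $\vv(\yy)\in K_\yy(f)$ is continuous on a compact set, then on that set
\begin{equation}\label{eq:avoid}
f(i\yy+t\vv(\yy)+s\vt)\ne0\qquad\text{for all small }s,t\ge0,\text{ not both zero.}
\end{equation}

The next result is due to Atiyah, Bott and G{\aa}rding. We indicate how our formulation follows from theirs.

\begin{lem}\label{lem:ABG}
Let $\rhat$ be a Petrovsky direction at $\ze$ and put $q:=q_\ze$. There is a smooth vector field $\vv$ on $\R^d\setminus\{\zero\}$, positively homogeneous of degree one, with $\vv(\yy)\in K_\yy(q)$ and $\rhat\cdot\vv(\yy)>0$. For small $t>0$, the sphere $S:=\{i\yy+t\vv(\yy):|\yy|=1\}$ is a boundary in
$$Y:=\{\ww:\ q(\ww)\ne0,\ \re(\rhat\cdot\ww)>0\}.$$
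\end{lem}

\pf The wave front surface of $q$ is the union over $\yy\ne\zero$ of the cones $\{\rr:\rr\cdot\vv\le0\text{ on }K_\yy(q)\}$. By~\cite{ABG2} it is the singular support of $E_{\ze,k}$ for all large $k$, so it does not contain $\rhat$. Thus each $K_\yy(q)$ with $\yy\ne\zero$ contains a vector $\vv$ with $\rhat\cdot\vv>0$. Lemma~\ref{lem:micro} and a partition of unity on the sphere give the vector field.

Move the contour defining $E_{\ze,k}$ to the cone over $S$ and integrate radially. The result is the Herglotz--Petrovsky--Leray formula~\cite[Section~7]{ABG1}: if $n:=|\alpha|+d-km_\ze\ge1$, then
$$\partial^\alpha E_{\ze,k}(\rhat)=\text{const}\cdot\int_S\frac{\ww^\alpha\,\varpi}{q(\ww)^k\,(\rhat\cdot\ww)^n}\,.$$
Here the constant is nonzero and $\varpi$ is the contraction of $d\ww$ with the Euler field. By hypothesis the left side vanishes when $|\alpha|$ is large in terms of $k$.

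The map $\ww\mapsto\ww/(\rhat\cdot\ww)$ is a homotopy equivalence from $Y$ to the smooth affine variety $Y_1:=\{q\ne0,\ \rhat\cdot\ww=1\}$. The integrands with large $|\alpha|$ span the pullbacks of all regular forms of top degree on $Y_1$. By Grothendieck's theorem~\cite{Gro}, these represent all of $H^{d-1}(Y_1;\C)$. Hence $S$ is a boundary. $\Cox$

\medskip
To pass in the other direction, from coefficients to leading forms, we take a scaling limit.

\begin{pr}\label{pr:scale}
Suppose that $F=P/Q^k$ drops in every direction of an open cone $\nbd\subset\R^d\setminus\{\zero\}$. Let $\ze\in\TT_*$, and let $p$ be the leading form of $P(\ze e^\ww)$. Then $p(\partial)E_{\ze,k}=0$ on $\nbd$.
\end{pr}

\pf Take $\phi\in C_c^\infty(\nbd)$ and put $\hat\phi(\ww):=\int e^{-\rr\cdot\ww}\phi(\rr)\,d\rr$. This function decreases rapidly on $\vt+i\R^d$. For $\lambda\ge1$, Fourier inversion gives
$$\sum_\rr a_\rr\ze^\rr\phi(\rr/\lambda)=\frac1{(2\pi i)^d}\int_{\vt+i\R^d}F(\ze e^{\ww/\lambda})\,\hat\phi(\ww)\,d\ww .$$
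The left side is exponentially small in $\lambda$. On the right, $\lambda^{\deg p-km_\ze}F(\ze e^{\ww/\lambda})$ converges pointwise to $p/q_\ze^k$.

These rescaled functions are bounded by a fixed polynomial in $|\ww|$. For $|\ww|\le\delta\lambda$ this holds because $|Q|\ge\delta\lambda^{-m_\ze}$ there, by Lemma~\ref{lem:micro}. For $|\ww|\ge\delta\lambda$ it holds because the same lemma and compactness give $|Q|\ge\delta\lambda^{-M}$ on the whole torus $\TT(\xx_*+\vt/\lambda)$, for some $M$. Dominated convergence gives $\int p\,q_\ze^{-k}\hat\phi\,d\ww=0$, which is the assertion. $\Cox$

\begin{cor}\label{cor:test}
If $\mu(\rhat)<h_*$, then $\rhat$ has a convex neighborhood with the following property. Let $\ze\in\sing\cap\TT_*$ and $k\ge1$. Let $g(\ww)$ be a nonzero holomorphic germ at $\ze$ that vanishes on $\Sigma$, with leading form $g_0$. Then $g_0(\partial)^\ell E_{\ze,k}=0$ on the neighborhood for some $\ell$.
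\end{cor}

\pf By Lemma~\ref{lem:upper} and semicontinuity, the $G_j$ drop on an open convex cone about $\rhat$. Then so does every element of $\LL$. By Lemma~\ref{lem:ideal} and the analytic Nullstellensatz, $g^\ell=\sum\phi_lg_l$ for some $\ell$, with $g_l\in I_k$ and $\phi_l$ holomorphic germs. Replacing the $\phi_l$ by Taylor polynomials in $\zz$ of high order gives $P\in I_k$ with leading form $g_0^\ell$. Apply Proposition~\ref{pr:scale} to $P/Q^k\in\LL$. $\Cox$

\section{Proofs of Theorems~\ref{th:petrovsky} and~\ref{th:double}}\label{sec:criteria}

Rescale so that $\xx_*=\zero$, and hence $h_*=0$.

\medskip\noindent{\sc Proof of Theorem~\ref{th:petrovsky}$(i)$:}
We bend the torus into a cone at each critical point, as in~\cite{ABG1,BP}. Lemma~\ref{lem:ABG} then lets us cut off the tip.

\smallskip\noindent{\em Step 1: near a critical point.}
Let $\ze$ be critical. Put $f(\ww):=Q(\ze e^\ww)$, $q:=q_\ze$ and $m:=m_\ze$, and let $\vv=\vv_\ze$ be the field of Lemma~\ref{lem:ABG}. Define
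$$\Phi(\sigma,\ww):=\rho^{-m}f(\rho\ww),\qquad\rho:=\sigma^{4m}.$$
This function is holomorphic and equals $q(\ww)+O(\sigma^{4m})$. For imaginary $\sigma$ we have $\rho\ge0$, so $\Phi$ satisfies the hypothesis of Lemma~\ref{lem:micro} with the vector $(0,\vt)$. Its cone at $(0,\yy)$ is $\R\times K_\yy(q)$. Hence $(0,\vv(\yy))$ lies in its cone at $(\tau,\yy)$ for $|\yy|=1$ and small real $\tau$. By~\eqref{eq:avoid} and homogeneity, there are $\rho_0,t_0>0$ such that
\begin{equation}\label{eq:cone}
f(i\yy+t\vv(\yy)+s\vt)\ne0\qquad(0<|\yy|\le\rho_0,\ \ 0\le t\le t_0,\ \ 0<s\le t_0|\yy|).
\end{equation}

We also have $\vv(\yy)\in K_\yy(f)$ for $0<|\yy|\le\rho_0$. Indeed, the lower bound of Lemma~\ref{lem:micro} for $\Phi$ shows that $f$ satisfies the hypothesis of that lemma at $i\yy$ with any vector of the segment from $\vt$ to $\vv(\yy/|\yy|)$. So the leading form of $f$ at $i\yy$ does not vanish on this segment.

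It follows that $\ze$ is isolated among the critical points. These form a closed set by Lemma~\ref{lem:micro}, so there are finitely many.

If $t_0|\yy|\le s\le1$, $s>0$ and $t$ is small enough, then $t\vv(\yy)+s\vt=s(\vt+t\vv(\yy)/s)$ lies in $B$ and in $K_\ze$. So for small $t$, \eqref{eq:cone} holds for all $|\yy|\le\rho_0$ and $0<s\le1$, where $\vv(\zero):=\zero$. The same reasoning shows that $q(i\yy+t\vv(\yy)+s\vt)\ne0$ for all $\yy$ and all $s>0$.

\smallskip\noindent{\em Step 2: the bent torus.}
Write the points of $\TT_*$ as $e^{i\yy}$, and the critical points as $e^{i\yy_\ze}$. At a noncritical point the cone contains a vector $\vv$ with $\rhat\cdot\vv>0$. A partition of unity therefore gives a Lipschitz field $\uu$ on the torus that equals $\vv_\ze(\yy-\yy_\ze)$ near each $\yy_\ze$, and elsewhere lies in the cones and has $\rhat\cdot\uu>0$. By Step~1 and~\eqref{eq:avoid}, the cycles
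$$\TT_{t,s}:\ \yy\mapsto\exp(i\yy+t\uu(\yy)+s\vt)$$
lie in $\M$ for all small $t\ge0$ and $s>0$. They are thus homotopic to $\TT$ in $\M$. Fix a small $t>0$. If there are no critical points, take $\Gamma:=\TT_{t,s}$ with $s$ small.

Otherwise, $\rhat\cdot\uu(\yy)$ is at least a constant $\kappa>0$ times the distance from $\yy$ to the nearest $\yy_\ze$. Fix $s_1>0$ with $s_1|\vt|<t\kappa$, and take $s=s_1\rho$ for small $\rho>0$. Outside the balls $|\yy-\yy_\ze|<\rho$, the cycle $\TT_{t,s}$ has negative height. Over the ball about $\yy_\ze$, in the coordinate $\ww=\log(\zz/\ze)$, it is $\rho\Delta_\ze$, where
$$\Delta_\ze:=\{i\yy+t\vv_\ze(\yy)+s_1\vt:\ |\yy|\le1\}\subset\{q_\ze\ne0\}.$$

\smallskip\noindent{\em Step 3: cutting off the tips.}
Shrinking $s_1$ to zero is a homotopy in $Y$ from $\partial\Delta_\ze$ to the sphere $S$ of Lemma~\ref{lem:ABG}. So $\partial\Delta_\ze=\partial\Delta'_\ze$ for a chain $\Delta'_\ze$ in $Y$. The cycle $C_\ze:=\Delta_\ze-\Delta'_\ze$ lies in $\{q_\ze\ne0\}$ and does not depend on $\rho$. For small $\rho$ the chain $\rho\Delta'_\ze$ therefore avoids $\sing$, and it has negative height.

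Let $\Gamma$ be obtained from $\TT_{t,s}$ by replacing each $\rho\Delta_\ze$ with $\rho\Delta'_\ze$. Then $\Gamma$ lies in $\M_{<0}$, and $\TT$ is homologous in $\M$ to $\Gamma+\sum_\ze\rho C_\ze$. So~\eqref{eq:split} holds with
$$(2\pi i)^dp_\ze(\rr)=\int_{\rho C_\ze}e^{-\rr\cdot\ww}F(\ze e^\ww)\,d\ww
=\rho^{d-km}\int_{C_\ze}\frac{e^{-\rho\,\rr\cdot\ww}\,P(\ze e^{\rho\ww})}{\big(\rho^{-m}f(\rho\ww)\big)^k}\,d\ww .$$
The middle integral does not depend on the small number $\rho>0$. The last integral is holomorphic in $\rho$ near zero. Hence $(2\pi i)^dp_\ze(\rr)$ is the coefficient of $\rho^{km-d}$ in its Taylor series. This is a polynomial in $\rr$ of degree at most $km-d-\operatorname{ord}_\ze P$, and is zero if that number is negative.

Finally, take $k=1$ and a polynomial $P$ prime to $Q$ that vanishes to high order at the critical points. Then $F$ is full and drops, so $\mu(\rhat)<h_*$ by Theorem~\ref{th:main}$(i)$. $\Cox$

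\medskip\noindent{\sc Proof of Theorem~\ref{th:petrovsky}$(ii)$:}
At such a point each coordinate $w_j$ vanishes on the germ of $\Sigma$. By Corollary~\ref{cor:test}, on a fixed convex neighborhood of $\rhat$, each $E_{\ze,k}$ is annihilated by a power of each $\partial/\partial r_j$. So it is a polynomial there. $\Cox$

\medskip
For double points we recall the formulae of M.~Riesz~\cite{Riesz}. If $q_\ze$ is a power of a linear form, then $E_{\ze,k}$ is a measure whose support is the whole ray $N_\ze$. Suppose instead that $q_\ze$ is quadratic of rank $n\ge2$. In suitable real coordinates $\ww=(\ww',\ww'')$, with $\ww'\in\C^n$, it is a multiple of $w_1^2-w_2^2-\cdots-w_n^2$. Then $E_{\ze,k}=E'_k(\rr')\otimes\delta(\rr'')$, and its support contains the relative boundary of $N_\ze$. In the relative interior,
\begin{equation}\label{eq:riesz}
E'_k(\rr')=\frac{c_{k,n}}{\Gamma(k+1-n/2)}\,q^*(\rr')^{k-n/2},\qquad c_{k,n}\ne0,
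\end{equation}
where $q^*(\rr')=r_1^2-r_2^2-\cdots-r_n^2>0$. This vanishes exactly when $n$ is even and $2k<n$.

\medskip\noindent{\sc Proof of Theorem~\ref{th:double}:}
Let $\ze$ be a critical point with $m_\ze=2$. The splitting lemma gives holomorphic coordinates $\uu=\ww+O(|\ww|^2)$ in which $Q=q_\ze(\uu')+g(\uu'')$. Locally $\Sigma=\{\uu'=\zero,\ g=0,\ dg=0\}$, so condition~$(c)$ says that $g\equiv0$.

Suppose that $1/Q^k$ drops. It then drops in nearby directions too, so by Proposition~\ref{pr:scale}, $E_{\ze,k}$ vanishes near $\rhat$ at every critical point. Riesz's formulae now force~$(a)$ and~$(b)$. Also $\mu(\rhat)<h_*$, by Theorem~\ref{th:main}$(i)$. If $g\not\equiv0$, then $g$ vanishes on $\Sigma$ and its leading form $g_0$ depends only on $\ww''$. Corollary~\ref{cor:test}, with exponent $n/2$, gives
$$E'_{n/2}(\rr')\otimes g_0(\partial)^\ell\delta(\rr'')=0\quad\text{near }\rhat .$$
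This is false, since $E'_{n/2}$ is a nonzero constant there. Thus~$(c)$ holds.

Conversely, assume $(a)$--$(c)$ at every critical point. By Lemma~\ref{lem:micro}, $Q(e^{s\vt+i\yy})^{-k}$ grows at most like a power of $1/s$ as $s\downarrow0$. It therefore converges to a periodic distribution $W(\yy)$, whose Fourier coefficients are the $a_\rr[Q^{-k}]$. We claim that the analytic wave front set of $W$ does not contain $\rhat$ over any point $\ze\in\TT_*$.

Near $\ze$, the distribution $W$ is the boundary value of a function that is holomorphic and of tempered growth when $\re\ww$ is small and lies in a closed subcone of $K_\ze$. By~\cite[Theorem~8.4.8]{Hor1}, the fiber of its analytic wave front set lies in $N_\ze$. This settles the noncritical points.

At a critical point $Q=q_\ze(\uu')$. The wave operator $q^*(\partial/\partial\uu')$ sends $q_\ze^{-j}$ to a constant times $j(j+1-n/2)\,q_\ze^{-j-1}$. Its power of order $n/2-k\ge1$ therefore annihilates $Q^{-k}$, and hence $W$. In the variables $\yy$ this operator has analytic coefficients. Its principal symbol at $\ze$ is a nonzero multiple of $q^*(\rr')^{n/2-k}$, which does not vanish at $\rhat$, by~$(b)$. The analytic wave front set of a solution lies in the characteristic set~\cite[Theorem~8.6.1]{Hor1}, so the claim follows.

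By compactness, the wave front set avoids a closed conic neighborhood of $\rhat$ over the whole torus. Let $\chi_N$ be the usual cutoffs of the analytic theory, formed by convolving the indicator function of a period cube with a fixed mollifier and with $N$ mollifiers of width $1/N$. The translates of $\chi_N$ by periods sum to $1$. By~\cite[Lemma~8.4.4]{Hor1}, for $\rr$ in the cone and all $N$,
$$(2\pi)^d\,\big|a_\rr[Q^{-k}]\big|=\big|\widehat{\chi_NW}(\rr)\big|\le A\,(AN/|\rr|)^N .$$
Taking $N$ near $|\rr|/(eA)$ shows that $1/Q^k$ drops. So does $P/Q^k$, by Lemma~\ref{lem:rates}$(ii)$. $\Cox$

\section{Application to cone points and higher singularities}\label{sec:app}

\subsection*{Quadratic cone points}

Suppose, as in~\cite{BMP}, that $\sing\cap\TT_*=\{\zz_*\}$ and that $q_{\zz_*}$ is quadratic of rank $d$. If $d$ is even, \eqref{eq:riesz} shows that every direction interior to $N_{\zz_*}$ is a Petrovsky direction. For $2k<d$, Theorem~\ref{th:petrovsky}$(i)$ then expresses $a_\rr$ as an integral over a cycle $\Gamma$ below $\zz_*$. The construction of $\Gamma$ did not use that $Q$ is square-free. One cycle serves all nearby directions, so finitely many serve a compact set of directions. This is~\cite[Theorem~2.3$(i)$]{BMP}.

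For the residue form of their statement, note that $\Gamma$ is homologous in $X_{<h_*}$ to a low torus $\TT'$. If $\Sigma$ has real dimension at most $d-2$, as assumed in their proof, a generic bounding chain misses $\Sigma$. Then $\Gamma-\TT'$ is homologous to the tube over a cycle in $\sing_{<h_*}$.

Theorem~\ref{th:petrovsky} also settles the remaining cases. If $d$ is even and $2k\ge d$, the cone point contributes exactly $\zz_*^{-\rr}$ times a polynomial of degree at most $2k-d$. If $d$ is odd and $\rhat\in N_{\zz_*}$, or if $\rhat\in\partial N_{\zz_*}$, then no full $F$ drops, whatever its numerator.

\begin{example}[GRZ function]\label{eg:GRZ}
Let $Q=1-z_1-z_2-z_3-z_4+27z_1z_2z_3z_4$. Take the power series expansion and the diagonal direction. The only singular point is the cone point $(1/3,1/3,1/3,1/3)$, of height $\log9$. By~\cite[Theorem~2.5]{BMP}, $1/Q$ has rate $\log3$ in our normalization. Theorem~\ref{th:main} shows that $\mu(\rhat)=\log3$, that every full $P/Q$ has this rate, and that every full $P/Q^k$ has rate $\log3$ or $\log9$. Both values occur for $k=2$. The function $1/Q^2$ does not drop, by Proposition~\ref{pr:scale}, while $(1-3z_1)/Q^2$ does, by Theorem~\ref{th:petrovsky}.
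\end{example}

\subsection*{Isolated points of higher multiplicity}

Let $q$ be a hyperbolic form of degree $m\ge2$. After a real linear change of variables, its cone contains every nonzero vector with nonpositive coordinates. Let $p$ be a generic form of degree $2m$, and put
$$Q(\zz):=q(\uu)+\delta\,p(\uu),\qquad\uu:=\zz-\one .$$
On the closed unit polydisk $-\re u_j\ge|u_j|^2/2$. Hyperbolicity then gives $|q(\uu)|\ge|q(\re\uu)|\ge c\,|\uu|^{2m}$ with $c>0$. So for small $\delta\ne0$, the only zero of $Q$ in the closed polydisk is $\one$, and the leading form there is $q$.

At a singular point, Euler's identity gives $q=p=0$, and we also have $\nabla q=-\delta\nabla p$. By Bertini's theorem, the projective hypersurface $\{p=0\}$ is smooth and is transverse to $\{q=0\}$ wherever $\nabla q\ne\zero$. Hence $\one$ is the only singular point. Take the power series expansion, $\xx_*=\zero$, and $\rhat$ interior to $N_\one$. Then $h_*=0$ is the best bound that the domain of convergence provides.

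\begin{example}[lacunas in every dimension $d\ge4$]
Let $q=(\ell_1^2-\ell_2^2-\ell_3^2-\ell_4^2)\,\ell_5\cdots\ell_d$, with independent real linear forms $\ell_j$. Each $E_{\one,k}$ is the tensor product of a Riesz distribution in four variables and one-sided integer powers. It is therefore a polynomial inside $N_\one$. Since $m=d-2<d$, every $P/Q$ drops. For $d=5$ this is a lacuna at an isolated cubic point in odd dimension.
\end{example}

\begin{example}[a lacuna of the tangent cone that does not persist]
Let $d=7$ and $q=(\ell_1^2-\ell_2^2-\ell_3^2-\ell_4^2)(\ell_5^2-\ell_6^2-\ell_7^2)$. By~\eqref{eq:riesz}, $E_{\one,1}$ vanishes inside $N_\one$, but $E_{\one,2}$ is not a polynomial near any point there. By Theorem~\ref{th:petrovsky}$(ii)$, no full $F$ drops. Vanishing of the leading Fourier transform is thus not enough for a drop.
\end{example}

\section{Concluding remarks}

\subsection*{Exponents that are not admissible}

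Theorem~\ref{th:main} finds the least rate for every $Q$. It finds the rate of each individual full $F$ when $k$ is admissible or $\Sigma$ is finite. When neither holds, we have no general formula for the rate of an individual $F$. Example~\ref{eg:GRZ} shows that such a formula must involve the numerator. In Theorem~\ref{th:main}$(iv)$ the extra contributions come from the points of $\Sigma$, which suggests looking for cycles in $\Sigma$ in general.

\begin{problem}
When $\Sigma$ has positive dimension, express $\beta_F(\rhat)$ through $\mu(\rhat)$ and folding heights of cycles in the strata of $\Sigma$, with local coefficients determined by $F$.
\end{problem}

\subsection*{Further local criteria}

The condition $\mu(\rhat)<h_*$ applies to all singularities. We have made it explicit, in both directions, for isolated singularities and for double points. Condition~$(c)$ of Theorem~\ref{th:double} already involves more than the tangent cone.

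\begin{problem}
Give an explicit local test for $\mu(\rhat)<h_*$ at non-isolated singular points of multiplicity at least three.
\end{problem}

\begin{thebibliography}{BMPS18}\small

\bibitem[ABG70]{ABG1} M.~F. Atiyah, R.~Bott and L.~G{\aa}rding. Lacunas for hyperbolic differential operators with constant coefficients~I. {\em Acta Math.} 124:109--189, 1970.

\bibitem[ABG73]{ABG2} M.~F. Atiyah, R.~Bott and L.~G{\aa}rding. Lacunas for hyperbolic differential operators with constant coefficients~II. {\em Acta Math.} 131:145--206, 1973.

\bibitem[AN62]{AN} A.~Andreotti and R.~Narasimhan. A topological property of Runge pairs. {\em Ann. of Math.} 76:499--509, 1962.

\bibitem[BH69]{BH} T.~Bloom and M.~Herrera. De Rham cohomology of an analytic space. {\em Invent. Math.} 7, 1969.

\bibitem[BK86]{BK} D.~Barlet and M.~Kashiwara. Le r\'eseau $L^2$ d'un syst\`eme holonome r\'egulier. {\em Invent. Math.} 86, 1986.

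\bibitem[BMP19a]{BMP} Y.~Baryshnikov, S.~Melczer and R.~Pemantle. Asymptotics of multivariate sequences in the presence of a lacuna. arXiv:1905.04174.

\bibitem[BMP19b]{BMP-morse} Y.~Baryshnikov, S.~Melczer and R.~Pemantle. Stationary points at infinity for analytic combinatorics. arXiv:1905.05250.

\bibitem[BMP22]{BMP-hyp} Y.~Baryshnikov, S.~Melczer and R.~Pemantle. Asymptotics of multivariate sequences IV: generating functions with poles on a hyperplane arrangement. arXiv:2207.00717.

\bibitem[BMPS18]{BMPS} Y.~Baryshnikov, S.~Melczer, R.~Pemantle and A.~Straub. Diagonal asymptotics for symmetric rational functions via ACSV. In {\em Analysis of Algorithms (AofA 2018)}, LIPIcs 110, 2018.

\bibitem[BP11]{BP} Y.~Baryshnikov and R.~Pemantle. Asymptotics of multivariate sequences, part III: quadratic points. {\em Adv. Math.} 228, 2011. arXiv:0810.4898.

\bibitem[CM86]{CM} M.~Col\c{t}oiu and N.~Mihalache. On the homology groups of Stein spaces and Runge pairs. {\em J. Reine Angew. Math.} 371, 1986.

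\bibitem[Gro66]{Gro} A.~Grothendieck. On the de Rham cohomology of algebraic varieties. {\em Publ. Math. IH\'ES} 29, 1966.

\bibitem[Har72]{Hardt} R.~Hardt. Slicing and intersection theory for chains associated with real analytic varieties. {\em Acta Math.} 129, 1972.

\bibitem[H\"or90]{Hor1} L.~H\"ormander. {\em The Analysis of Linear Partial Differential Operators~I}. Springer, second edition, 1990.

\bibitem[H\"or92]{Hor2} L.~H\"ormander. The wave front set of the fundamental solution of a hyperbolic operator with double characteristics. {\em J. Anal. Math.} 59, 1992.

\bibitem[Mar63]{Mar} A.~Martineau. Sur les fonctionnelles analytiques et la transformation de Fourier--Borel. {\em J. Anal. Math.} 11, 1963.

\bibitem[Nar67]{Nar} R.~Narasimhan. On the homology groups of Stein spaces. {\em Invent. Math.} 2:377--385, 1967.

\bibitem[Pem00]{Pem} R.~Pemantle. Generating functions with high-order poles are nearly polynomial. In {\em Mathematics and Computer Science}, Birkh\"auser, 2000.

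\bibitem[PW02]{PW1} R.~Pemantle and M.~C. Wilson. Asymptotics of multivariate sequences~I: smooth points of the singular variety. {\em J. Combin. Theory Ser.~A} 97, 2002.

\bibitem[PW04]{PW2} R.~Pemantle and M.~C. Wilson. Asymptotics of multivariate sequences~II: multiple points of the singular variety. {\em Combin. Probab. Comput.} 13, 2004.

\bibitem[Rie49]{Riesz} M.~Riesz. L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy. {\em Acta Math.} 81, 1949.

\bibitem[Sai93]{Saito} M.~Saito. On $b$-function, spectrum and rational singularity. {\em Math. Ann.} 295, 1993.

\bibitem[Siu76]{Siu} Y.-T. Siu. Every Stein subvariety admits a Stein neighborhood. {\em Invent. Math.} 38, 1976.

\bibitem[Tor07]{Tor} T.~Torrelli. Intersection homology $\D$-module and Bernstein polynomials associated with a complete intersection. arXiv:0709.1578.

\end{thebibliography}

\end{document}
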